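\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand\av[1]{\langle #1\rangle}
\newcommand\one{\mathbf 1}
\newcommand\E{\mathbb E}
\newcommand\cE{\mathcal E}
\newcommand\taubar{\overline\tau}

\begin{document}

\title{Exact Transport Laws for the Diluted Lorentz Slab}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a point particle sent into $L$ columns of a triangular array of disks with finite horizon, of which only a fraction $f$ is present. We prove that the diffusive description of this slab becomes exact for large $L$, at every $0<f<1$, when the disorder is annealed or has an arbitrarily long but finite memory. The transmission probability obeys $A/T=L+L_0$ up to exponentially small terms, where $A$ is an explicit multiple of the diffusion constant. We derive the joint law of the residence time and the exit height, and the limiting ratio of $A$ to the mean free path at strong dilution. We also prove $T\sim A/L$ for frozen disorder in which each site acts contrary to its status with an arbitrarily small probability. The proofs rest on a spectral gap for square integrable functions and make no use of hyperbolicity.
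\end{abstract}

\maketitle

\section{Introduction}

The Lorentz gas is one of the few mechanical systems for which a transport law can be derived from the equations of motion. For a periodic array with finite horizon, Bunimovich and Sinai proved convergence to Brownian motion~\cite{bs}. Dolgopyat and N\'andori showed that a periodic tube of length $L$ transmits a fraction of order $1/L$ of the incoming particles and carries a linear density profile~\cite{dn}. Larralde {\it et al.}~\cite{source} asked what happens when disks are removed at random. They obtained the mean free path $\lambda$ and the mean residence time exactly. Their remaining findings come from comparing simulations with a Brownian model: the transmission probability behaves as $A/L$, the coefficient $A$ is nearly linear in $\lambda$, and the exit times and heights follow the Brownian laws.

The published theorems known to us do not cover these findings. Diluted lattices have been treated in the Boltzmann--Grad limit~\cite{cpr}, and Fick's law has been derived for random disks in a low density limit~\cite{bnpp}. In both cases the disks shrink to points. At fixed size, there are central limit theorems for scatterers that are slightly displaced or deformed at each step~\cite{stenlund}, and for sequences of dispersing billiards~\cite{dl}. These works need the dynamics to be uniformly hyperbolic, which it is not when arbitrarily many disks in a row may be missing. Fick's law is also known for random tubes with diffusely reflecting walls~\cite{cpsv}, where each collision randomizes the velocity.

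Here we prove the findings of Ref.~\cite{source} for its annealed model, with disks of fixed size and at every dilution. The same proofs cover disorder with any finite memory. We also go beyond those findings in three respects. The law for $T$ is obtained with an exponentially small error, the slope of $A$ against $\lambda$ is computed, and exit times and heights are described jointly. For frozen disorder we prove the $1/L$ law in the presence of an arbitrarily weak noise. The strictly quenched model, without any noise, is not covered.

What makes this possible is that a disk rotates each line about its center, through an angle that depends on the impact parameter. Two disks met by the same line thus give two transverse shears, and we show that no nonconstant function can be almost invariant under both shears and free flight. The idea that two shears produce a spectral gap goes back to the expanders of Margulis and of Gabber and Galil~\cite{margulis}. Such gaps have since been studied for algebraic actions~\cite{cg} and for random smooth diffeomorphisms~\cite{ddz}. Our maps are discontinuous and have unbounded derivatives, and we give a direct proof. We then use the martingale method of Gordin and Lif\v sic~\cite{gl}, the perturbation method of Nagaev~\cite{nagaev} and the sector condition of Varadhan~\cite{varadhan}.

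In Sec.~\ref{models} we define the models and state the gap. Section~\ref{transport} deals with the diffusion constant and the transmission probability, and Sec.~\ref{distribution} with exit times and heights. Section~\ref{conclusions} contains our conclusions. The longer proofs are given in Appendices A to D.

\section{Model setup}
\label{models}

The disks have unit radius and are centered on the lattice $\Lambda$ generated by $(0,d)$ and $(\ell,d/2)$, where $d=2+w$ and $\ell=\sqrt3\,d/2$. We assume $0<w<4/\sqrt3-2$, so that $\ell<2$. Every straight line then meets infinitely many open unit disks centered on $\Lambda$. Indeed, a line parallel to a lattice vector lies within $\ell/2$ of a row of sites, and any other line is dense modulo $\Lambda$.

Each site $z$ has a hexagonal cell $H_z$ and a status $\omega_z\in\{0,1\}$. The statuses are independent, and the disk is present ($\omega_z=1$) with probability $f\in(0,1)$. The particle has unit speed and is reflected elastically. We consider two kinds of disorder.

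(i) {\it Finite memory.} Whenever the particle changes cell, each status is redrawn independently with probability $\rho\in(0,1]$. The case $\rho=1$ is the annealed model of Ref.~\cite{source}.

(ii) {\it Frozen with errors.} The statuses never change, but at each visit, independently and with probability $\delta\in(0,1/2]$, the cell acts as if it had the opposite status.

\noindent Setting $\rho=0$ or $\delta=0$ would give the quenched model. We work with (i) except in Theorem~\ref{frozen} and Appendix D.

The slab consists of the cells in columns $1,\dots,L$. Particles enter through its left sawtooth border with the Liouville measure, and are stopped on reaching column $0$ (reflection) or column $L+1$ (transmission). We write $T$ for the transmission probability and $\tau$ for the residence time.

An oriented line is written $x=(\theta,b)$, where $v=(\cos\theta,\sin\theta)$ is its direction and $b=q\wedge v$ for any point $q$ on it. The set $M$ of lines meeting $H_0$ carries the Liouville probability measure $d\theta\,db/(4\sqrt3\,d)$. Reflection at the central disk is the map
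\begin{equation}
R(\theta,b)=(\theta+\alpha(b),b),\qquad \alpha(b)=\pi+2\arcsin b\qquad(|b|<1),
\end{equation}
extended by the identity for $|b|\ge1$. If the line $x$ leaves $H_0$ for the neighboring cell $H_{\zeta(x)}$, we let $Sx$ be its translate by $-\zeta(x)$. Both $R$ and $S$ are measure preserving bijections of $M$.

We observe the particle as it enters each cell, and record the state $\xi=(x,\omega)$ as seen from that cell. This gives a Markov chain $\xi_0,\xi_1,\dots$ with transition operator $P=UK$. Here $K$ averages over the redrawing, and
\begin{equation}
Ug(x,\omega)=g\bigl(Sy,\omega_{\zeta(y)+\cdot}\bigr),\qquad y=R^{\omega_0}x .
\end{equation}
The product $\nu$ of the Liouville and Bernoulli measures is invariant, and $U$ is unitary on $L^2(\nu)$. Averages $\av\cdot$, scalar products and norms refer to $\nu$.

Let $\ell\,(j(x),h(x))$ be the lattice step by which the line $x$ enters $H_0$. The column step $j$ takes each of the values $-1,0,1$ with probability $1/3$. The incident particles therefore have density $3\cdot\one_{j=1}$ in column 1. Let $t(\xi)$ be the time spent in the cell. The Kac formula gives, as in Ref.~\cite{source},
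\begin{equation}
\lambda=\frac{\sqrt3\,d^2}{4f}-\frac\pi2,\qquad
B:=\frac32\av t=\frac{3\pi d}8-\frac{\sqrt3\,\pi^2f}{4d}.
\label{kac}
\end{equation}

Our basic estimate, proved in Appendix A, concerns the operators $P_kg=P(e^{ikj}g)$.

\begin{theorem}
\label{gapthm}
There is $c>0$, depending only on $w$, such that for all $g\in L^2(\nu)$ and $-\pi\le k\le\pi$,
\begin{equation}
{\rm Re}\,\av{g,(1-P_k)g}\ge c\,\rho f(1-f)\left(\|g-\av g\|^2+k^2\|g\|^2\right).
\label{gap}
\end{equation}
\end{theorem}

\section{Average transport properties}
\label{transport}

We start with the infinite lattice. Let $X_r$ be the column occupied after $r$ steps. Starting from $\nu$ with $X_0=0$, define
\begin{equation}
D=\lim_{r\to\infty}\frac{\ell^2\,\E X_r^2}{2r\av t}.
\label{defD}
\end{equation}
By Eq.~(\ref{gap}), the chain is ergodic and $1-P$ is invertible on functions of zero mean. Hence there is a unique $\chi\in L^2(\nu)$ with
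\begin{equation}
\chi=P(j+\chi),\qquad\av\chi=0,\qquad \|\chi\|\le\frac1{c\rho f(1-f)} .
\label{corr}
\end{equation}
Then $X_r+\chi(\xi_r)$ is a martingale. Its increments have variance $\av{(j+\chi)^2}-\av{\chi^2}=2A/3$, where
\begin{equation}
A:=1+3\av{j\chi}.
\label{defA}
\end{equation}
It follows that the limit (\ref{defD}) exists and that
\begin{equation}
A=\frac{2BD}{\ell^2}.
\label{einstein}
\end{equation}
The vertical step $h$ has a similar corrector $\chi_\perp$. By hexagonal symmetry, the covariance matrix of the two martingales is a multiple of the identity. The invariance principle for martingales with stationary ergodic increments, together with the ergodic theorem for $t$, shows that the rescaled position converges to a planar Brownian motion with diffusion constant $D$.

Since $1$ is an isolated simple eigenvalue of $P$, analytic perturbation theory~\cite{kato} applies to the operator $g\mapsto e^{-st}P(e^{\kappa j+ikh}g)$. For small complex $\kappa,k,s$ it has a simple eigenvalue $\mu$ near $1$, with eigenfunction $\psi$ normalized by $\av\psi=1$, and both are analytic. The first order of the eigenvalue equation is Eq.~(\ref{corr}) and its vertical analogue. Averaging that equation then gives the second order of $\mu$. With $\epsilon=|\kappa|+|k|+|s|^{1/2}$,
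\begin{equation}
\psi=1+\kappa\chi+ik\chi_\perp+O(\epsilon^2),\qquad
\mu=1+\frac A3\left(\kappa^2-k^2-\frac{\ell^2s}D\right)+O(\epsilon^3).
\label{eigen}
\end{equation}
The term in $s$ is simply $-s\av t$. Inserting the eigenfunction of $P_k$ in Eq.~(\ref{gap}) and letting $k\to0$ gives $A\ge3c\rho f(1-f)$, so that $D>0$.

We can now state our main result.

\begin{theorem}
\label{main}
For $0<f<1$ and $0<\rho\le1$ there are constants $L_0$ and $\gamma>0$ such that, with $A=2BD/\ell^2$,
\begin{equation}
\frac AT=L+L_0+O(e^{-\gamma L}).
\label{ohm}
\end{equation}
For each fixed $\rho$,
\begin{equation}
\lim_{f\to0}\frac D\lambda=\frac38,\qquad \lim_{f\to0}\frac A\lambda=\frac{3\pi}{8(2+w)},
\label{dilute}
\end{equation}
and $LT/A=1+O(\sqrt{\lambda/L})$ uniformly for small $f$ and $L\ge\lambda$.
\end{theorem}

Equation~(\ref{einstein}) is the relation that the Brownian model of Ref.~\cite{source} predicts, with penetration depth $\ell A$. The constant $L_0$ is the counterpart of the extrapolation length of kinetic theory~\cite{bss}, and $3/8$ is the value given by the linear Boltzmann equation.

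The leading order has a short proof. For $1\le n\le L$, let $3m_n$ be the density, with respect to $\nu$, of the expected number of visits to column $n$. Let $3m_0$ and $3m_{L+1}$ be the densities of the exit states. In the infinite lattice the density equal to $1$ in every column is stationary, and $\one_{j=1}$ is exactly what it sends from column $0$ to column $1$. Induction on the number of steps therefore gives
\begin{equation}
0\le m_n\le1,\qquad m_0\le\one_{j=-1},\qquad m_{L+1}\le\one_{j=1}.
\label{dom}
\end{equation}
In particular, the exit step $r_*$ has mean at most $3L$. The functions $m_{L+1}$ and $\one_{j=-1}-m_0$ take values in $[0,1]$ and have mean $T/3$. Their norms are thus at most $\sqrt{T/3}$.

We now stop the martingale $X_r+\chi(\xi_r)$ at $r_*$. This is allowed because Eq.~(\ref{dom}) gives $\E\sum_{r\le r_*}|\chi(\xi_r)|<\infty$. We obtain
\begin{equation}
1+3\av{\one_{j=1}\chi}=3\av{m_0\chi}+(L+1)T+3\av{m_{L+1}\chi}.
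\end{equation}
Subtracting $3\av{\one_{j=-1}\chi}$ from both sides yields
\begin{equation}
|A-(L+1)T|\le2\sqrt3\,\|\chi\|\sqrt T.
\label{leading}
\end{equation}
Hence $LT\to A$. This is sharpened to Eq.~(\ref{ohm}) in Appendix B, and Eq.~(\ref{dilute}) is proved in Appendix C.

For small $f$, Eqs.~(\ref{corr}) and (\ref{dilute}) show that $\|\chi\|/A$ and $A/\lambda$ are bounded. Then $Z=(L+1)T/A$ satisfies $|1-Z|\le C\sqrt{Z\lambda/L}$, which gives the last assertion of Theorem~\ref{main}.

The leading order survives when the disorder is frozen, as we show in Appendix D.

\begin{theorem}
\label{frozen}
In model (ii), the limit (\ref{defD}) exists and is positive. For almost every configuration, the transmission probability averaged along the border satisfies $LT\to2BD/\ell^2$. Here $B$ is given by Eq.~(\ref{kac}) with $f$ replaced by $\delta+(1-2\delta)f$.
\end{theorem}

\section{Distribution functions}
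\label{distribution}

We return to model (i). Let $y$ be the height of the exit cell relative to the entrance cell, and set $\taubar=D\tau/(\ell L)^2$ and $\eta=y/(\ell L)$. For $s\ge0$ and real $k$, let $\mathcal T$ and $\mathcal R$ be the contributions of the transmitted and the reflected particles to $\E\,e^{-s\taubar+ik\eta}$.

\begin{theorem}
\label{laws}
If $q=\sqrt{s+k^2}>0$, then as $L\to\infty$
\begin{equation}
L\,\mathcal T\to\frac{Aq}{\sinh q},\qquad L\,(1-\mathcal R)\to Aq\coth q .
\label{transforms}
\end{equation}
Conditionally on transmission, $(\taubar,\eta)$ converges in law, and all moments of $\taubar$ converge.
\end{theorem}

A Brownian particle started at distance $a$ from the left side of a unit strip has $\mathcal T=\sinh qa/\sinh q$ and $\mathcal R=\sinh q(1-a)/\sinh q$. Equation~(\ref{transforms}) says that the slab agrees with this model, for $a=A/L$, up to $o(1/L)$.

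To prove it, replace $(k,s)$ in Eq.~(\ref{eigen}) by $(k/L,\,sD/(\ell L)^2)$. By Hurwitz's theorem, the equation $\mu=1$ has two roots $\kappa_\pm=(\pm q+o(1))/L$. For either root, $e^{\kappa X_r-s\taubar+ik\eta}\psi(\xi_r)$ is a martingale, where $\taubar$ and $\eta$ now denote the values accumulated up to step $r$. Stopping it at $r_*$ gives
\begin{equation}
e^\kappa\av{\one_{j=1}\psi}=\av{\hat m_0\psi}+e^{\kappa(L+1)}\av{\hat m_{L+1}\psi}.
\label{stop}
\end{equation}
Here $\hat m_0$ and $\hat m_{L+1}$ are the exit densities weighted by $e^{-s\taubar+ik\eta}$. They satisfy $|\hat m|\le m$, $\mathcal R=3\av{\hat m_0}$ and $\mathcal T=3\av{\hat m_{L+1}}$.

Since $\|\psi-1\|$ and $T$ are $O(1/L)$, Eq.~(\ref{stop}) first shows that $\mathcal R=1+O(1/L)$. Because $|1-u|^2\le2\,{\rm Re}(1-u)$ for $|u|\le1$, it follows that $\|\one_{j=-1}-\hat m_0\|=O(L^{-1/2})$. The same bound holds for $\|\hat m_{L+1}\|$. We now insert the expansion of $\psi$ in Eq.~(\ref{stop}). Mirror symmetry in the horizontal axis gives $\av{j\chi_\perp}=0$, and we find
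\begin{equation}
1+A\kappa_\pm=\mathcal R+e^{\kappa_\pm L}\,\mathcal T+O(L^{-3/2}).
\end{equation}
The difference and the sum of these two equations give Eq.~(\ref{transforms}).

The conditional transform $\mathcal T/T$ thus tends to $q/\sinh q$. This function is continuous at the origin, so convergence in law follows. Inverting it, the limiting joint density is $p(\taubar)\,e^{-\eta^2/4\taubar}/\sqrt{4\pi\taubar}$, with marginals
\begin{equation}
p(\taubar)=2\pi^2\sum_{n\ge1}(-1)^{n+1}n^2e^{-\pi^2n^2\taubar},\qquad
p(\eta)=\frac{\pi}{4\cosh^2(\pi\eta/2)} .
\end{equation}

It remains to bound the moments. Let $Q$ be the transition operator killed outside the slab, acting on sequences $g=(g_n)$ that vanish outside $1\le n\le L$. Equation~(\ref{gap}) and Plancherel's theorem give
\begin{equation}
{\rm Re}\,\av{g,(1-Q)g}\ge c'\sum_n\|g_{n+1}-g_n\|^2\ge c'L^{-2}\sum_n\|g_n\|^2 .
\end{equation}
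Hence $G=(1-Q)^{-1}$ has norm $O(L^2)$. Since $Q$ preserves positivity, $G^p1=\sum_r\binom{r+p-1}{p-1}Q^r1$, and so
\begin{equation}
\E\binom{r_*+p-1}p=3\sum_{n=1}^L\av{m_n\,(G^{p-1}1)_n}=O(L^{2p-1}).
\end{equation}
As $t$ is bounded and $T\sim A/L$, every conditional moment of $\taubar$ is bounded, and therefore converges. In particular, the mean residence time of transmitted particles is asymptotic to $\ell^2L^2/(6D)$. This is the formula used in Ref.~\cite{source} to measure $D$.

\section{Conclusions}
\label{conclusions}

We have shown that the Brownian model of the diluted Lorentz slab is asymptotically exact for annealed disorder and for disorder with any finite memory. The transmission probability is determined, up to exponentially small terms, by the diffusion constant and one extrapolation length. At strong dilution, $T\sim3\pi\lambda/[8(2+w)L]$ whenever $L/\lambda\to\infty$. The $1/L$ law also holds for frozen disorder with any positive error rate.

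The gap uses only that $\alpha$ is smooth with $\alpha'\neq0$ on $(-1,1)$. It therefore holds for other circularly symmetric scatterers with this property, whether or not they disperse. On the other hand, our constants degenerate as $\rho\to0$ or $\delta\to0$, so the method says nothing about the strictly quenched slab.

\appendix

\section{}

In this Appendix we prove Theorem~\ref{gapthm}. Let $z\mapsto V_z$ be a unitary representation of $\Lambda$ on a separable Hilbert space. For a square integrable function $g$ on $M$ with values in that space, let $\bar g$ be its mean, and set $S_Vg(x)=V_{\zeta(x)}g(Sx)$. We first show that
\begin{equation}
\|g-\bar g\|\le C\varepsilon,\qquad\varepsilon:=\|S_Vg-g\|+\|g\circ R-g\|,
\label{key}
\end{equation}
where $C$ depends only on $w$. We write $H^{-1}(O)$ for the dual of the Sobolev space $H^1_0(O)$. For vector valued functions, squared norms are summed over an orthonormal basis. No constant below depends on $g$, on $V$ or on the integer $N\ge1$.

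{\it One disk.} Fix $b_0<1$. We claim that
\begin{equation}
\|\partial_\theta g\|_{H^{-1}(|b|<b_0)}\le C\beta,\qquad\beta:=N^{-1/2}\|g-\bar g\|+N\varepsilon .
\label{one}
\end{equation}
Working with one component at a time, we may take $g$ scalar with $\bar g=0$. Let $\varphi=\sum_n\varphi_n(b)e^{in\theta}$ be smooth and supported in $|b|<b_0$. The function $g$ differs from $N^{-1}\sum_{r<N}g\circ R^r$ by at most $N\|g\circ R-g\|$. Hence
\begin{equation}
|\av{g\,\partial_\theta\varphi}|\le N\|g\circ R-g\|\,\|\partial_\theta\varphi\|+\|g\|\,\|\Phi\|,\qquad
\Phi=\frac1N\sum_{r=0}^{N-1}(\partial_\theta\varphi)\circ R^{-r}.
\end{equation}
The Fourier coefficients of $\Phi$ are $in\,\varphi_n(b)F(n\alpha(b))$, where $F(a)=N^{-1}\sum_{r<N}e^{-ira}$. We use $\alpha$ as the variable in place of $b$, which changes norms by bounded factors on $|b|\le b_0$. For $n\ne0$ and any interval $I$ of length $2\pi/|n|$,
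\begin{equation}
\int_I|F(n\alpha)|^2d\alpha=\frac{|I|}N,\qquad
\sup_I|\varphi_n|^2\le\frac2{|I|}\int_I|\varphi_n|^2+2|I|\int_I|\partial_\alpha\varphi_n|^2 .
\end{equation}
Multiplying these and summing over consecutive intervals gives
\begin{equation}
\int n^2|\varphi_n|^2|F(n\alpha)|^2d\alpha\le\frac1N\int\left(2n^2|\varphi_n|^2+8\pi^2|\partial_\alpha\varphi_n|^2\right)d\alpha .
\end{equation}
Summing over $n$ yields $\|\Phi\|\le CN^{-1/2}\|\varphi\|_{H^1}$, which proves Eq.~(\ref{one}).

{\it Two disks.} On the set $M_z$ of lines meeting $H_z$, define $g_z(x)=V_z\,g(x-z)$. If $x$ passes directly from $H_z$ to $H_{z'}$, then $g_{z'}(x)-g_z(x)=V_z(S_Vg-g)(x-z)$. A line meeting two given cells joins them through a chain of cells taken from a fixed finite set. Therefore, for any $z,z'$,
\begin{equation}
\|g_z-g_{z'}\|_{L^2(M_z\cap M_{z'})}\le C_{zz'}\,\varepsilon .
\label{chain}
\end{equation}
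The impact parameter relative to $z$ is $b_z=b-z\wedge v$. The derivative in $\theta$ at fixed $b_z$ is $Y_z=\partial_\theta+(z\cdot v)\,\partial_b$.

Take any line $x_0$ in the closure of $M$. It meets two open disks, with centers $z\ne z'$. Choose a ball $O$ around $x_0$ in the $(\theta,b)$ plane on whose closure $|b_z|<1$ and $|b_{z'}|<1$. Applying Eq.~(\ref{one}) in the coordinates $(\theta,b_z)$ and $(\theta,b_{z'})$ bounds $Y_zg_z$ and $Y_{z'}g_{z'}$ by $C\beta$ in $H^{-1}(O)$. By Eq.~(\ref{chain}), the same bound holds for $Y_{z'}g_z$.

Now $Y_z-Y_{z'}=((z-z')\cdot v)\,\partial_b$. The coefficient does not vanish on the closure of $O$, because $|(z-z')\wedge v|<2<|z-z'|$. Thus $\partial_b$ and $\partial_\theta$ are smooth combinations of $Y_z$ and $Y_{z'}$, and $\|\nabla g_z\|_{H^{-1}(O)}\le C\beta$. The inequality of Ne\v cas~\cite{necas} states that, on a bounded connected Lipschitz domain,
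\begin{equation}
\inf_{a={\rm const}}\|u-a\|_{L^2(O)}\le C_O\|\nabla u\|_{H^{-1}(O)}\qquad\mbox{for all }u\in L^2(O).
\end{equation}
Hence $g_z$ is within $C\beta$ of a constant in $L^2(O)$.

{\it Patching.} The closure of $M$ is compact and connected. Cover it by finitely many such balls. By Eq.~(\ref{chain}), the constants belonging to two overlapping balls differ by at most $C\beta$, and $g$ is within $C\varepsilon$ of $g_z$ on $O\cap M$. Hence $g$ is within $C_1\beta$ of a single constant, that is,
\begin{equation}
\|g-\bar g\|\le C_1\left(N^{-1/2}\|g-\bar g\|+N\varepsilon\right).
\end{equation}
Choosing $N\ge4C_1^2$ gives Eq.~(\ref{key}).

{\it The gap.} Let $g\in L^2(\nu)$, and write $g=\tilde g+g'$, where $\tilde g$ is the average over $\omega$. Set $\cE={\rm Re}\av{g,(1-P_k)g}$. The operator $K$ multiplies a product of $n$ distinct factors $\omega_z-f$ by $(1-\rho)^n$, and $\|P_kg\|=\|Kg\|$. Therefore
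\begin{equation}
2\cE=\|g-P_kg\|^2+\|g\|^2-\|Kg\|^2\ge\|g-P_kg\|^2+\rho\|g'\|^2 .
\label{en1}
\end{equation}
Take $V_z=e^{ikn(z)}$, where $n(z)$ is the column of $z$. Then $P_k\tilde g=(S_V\tilde g)\circ R^{\omega_0}$. Since $\|\tilde g-P_k\tilde g\|\le\|g-P_kg\|+2\|g'\|$, we get
\begin{equation}
(1-f)\|S_V\tilde g-\tilde g\|^2+f\|(S_V\tilde g)\circ R-\tilde g\|^2\le10\,\cE/\rho .
\label{en2}
\end{equation}
By the triangle inequality, the quantity $\varepsilon$ for $\tilde g$ satisfies $\varepsilon^2\le C\cE/[\rho f(1-f)]$. Equations~(\ref{key}) and (\ref{en1}) then give the required bound on $\|g-\av g\|^2$. Finally,
\begin{equation}
|\av g|\,\|e^{ikj}-1\|\le\varepsilon+2\|\tilde g-\av g\|,\qquad\|e^{ikj}-1\|^2\ge\frac{8k^2}{3\pi^2}.
\end{equation}
This bounds $k^2|\av g|^2$ in the same way, and Eq.~(\ref{gap}) follows.

\section{}

Here we derive Eq.~(\ref{ohm}). Let $u_n(\xi)$ be the probability of leaving on the right from state $\xi$ in column $n$. Set $u_{L+1}=1$, and $u_n=0$ for $n\le0$ or $n>L+1$. Writing $u_{n+j}$ for the function $\xi\mapsto u_{n+j(\xi)}(\xi)$, we have
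\begin{equation}
u_n=Pu_{n+j}\qquad(1\le n\le L).
\label{harm}
\end{equation}
The difference $F_n=u_n-Pu_{n+j}$ is bounded by $1$ and vanishes unless $n=0$, $L+1$ or $L+2$. Thus $\hat u(k)=\sum_ne^{-ikn}u_n$ satisfies
\begin{equation}
(1-P_k)\,\hat u=F_0+e^{-ikL}\left(e^{-ik}F_{L+1}+e^{-2ik}F_{L+2}\right).
\label{fourier}
\end{equation}

By Eq.~(\ref{gap}), $1-P_k$ is invertible for real $k\notin2\pi\mathbb Z$. Near $k=0$, its inverse is an analytic operator plus $(1-\mu)^{-1}$ times an analytic projection onto $\psi$. By Eq.~(\ref{eigen}), $\psi=1+ik\chi+O(k^2)$ and $1-\mu=Ak^2/3+O(k^3)$. So for some $\gamma>0$, this double pole is the only singularity, modulo $2\pi$, in the strip $|{\rm Im}\,k|\le3\gamma$.

We invert the Fourier transform along ${\rm Im}\,k=3\gamma$, and move the contour to ${\rm Im}\,k=-3\gamma$ for the second term of Eq.~(\ref{fourier}). The residue picked up is that of $e^{ikn}\psi/k^2$ times an analytic scalar function, and is therefore a combination of $1$ and $n+\chi$. Hence there are numbers $a_L,\beta_L$ such that, in $L^2(\nu)$ and for $1\le n\le L$,
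\begin{equation}
u_n=a_L+\beta_L(n+\chi)+O\left(e^{-3\gamma n}+e^{-3\gamma(L-n)}\right).
\label{bulk}
\end{equation}

Averaging Eq.~(\ref{harm}) shows that, for any of its solutions $g$, the current
\begin{equation}
I(g)=\av{\one_{j=1}\,g_{n+1}}-\av{\one_{j=-1}\,g_n}
\end{equation}
is the same for all $0\le n\le L$. We have $I(1)=0$, $I(n+\chi)=A/3$ and, taking $n=0$, $I(u)=T/3$. Evaluating $I(u)$ in the middle of the slab gives $\beta_L=T/A+O(e^{-3\gamma L/2})$. Since $T\sim A/L$, the function $v^L=Au/T$ satisfies $v^L_0=0$, $I(v^L)=A/3$ and, for some number $c_L$,
\begin{equation}
v_n^L=c_L+n+\chi+O(L^2e^{-3\gamma L/2})\qquad(|n-L/2|\le2).
\label{middle}
\end{equation}

Let $p=\lfloor L/2\rfloor$ and $g=v^{L+1}-v^L$. This function solves Eq.~(\ref{harm}) in the slab with $p$ columns, and it has $g_0=0$ and $I(g)=0$. Optional stopping in that slab gives
\begin{equation}
0=\av{\one_{j=1}\,g_1}=\av{m_{p+1}\,g_{p+1}}=\tfrac13(c_{L+1}-c_L)\,T(p)+O(L^2e^{-3\gamma L/2}).
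\end{equation}
As $T(p)\sim A/p$, we conclude that $c_L=c_\infty+O(e^{-\gamma L})$.

Finally, rotation by $\pi$ exchanges the two sides of the slab, and the particle leaves almost surely because $D>0$. Hence $\av{u_n}+\av{u_{L+1-n}}=1$. With Eq.~(\ref{middle}), this gives $A/T=L+1+2c_\infty+O(e^{-\gamma L})$, which is Eq.~(\ref{ohm}).

\section{}

Here we derive Eq.~(\ref{dilute}), with $\rho$ fixed and $f\to0$. Write $\chi=\tilde\chi+\chi'$ as in Appendix A. By Eq.~(\ref{corr}), both $\|\chi\|$ and $\av{\chi,(1-P)\chi}=\av{\chi\,Pj}$ are $O(1/f)$. Equations~(\ref{en1}) and (\ref{en2}) then give
\begin{equation}
\|\chi'\|+\|\tilde\chi\circ S-\tilde\chi\|=O(f^{-1/2}).
\end{equation}
So $f\tilde\chi$ is bounded in $L^2(M)$, and each of its weak limit points $\Gamma$ is invariant under $S$. For almost every $\theta$, the map $S$ is a return map of an ergodic linear flow on the torus. Hence $\Gamma$ depends only on $\theta$.

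Let $z(x)$ be the site from whose cell the line $x$ enters $H_0$. Put $\varphi=\cos\theta$ and $\Delta=(\varphi\circ R^{-1}-\varphi)\circ S^{-1}$. Since $P^*=KU^{-1}$,
\begin{equation}
P^*\varphi=\varphi+f\Delta+(1-\rho)(\omega_{z(x)}-f)\Delta .
\end{equation}
Taking the scalar product of Eq.~(\ref{corr}) with $\varphi$ gives
\begin{equation}
\av{j\varphi}+f\av{j\Delta}+\av{\Delta\,f\tilde\chi}+(1-\rho)\av{(\omega_{z(x)}-f)\Delta\,\chi}=0 .
\label{test}
\end{equation}

We show that the last term tends to zero. Consider all functions $F=(\omega_{a(x)}-f)\,u(x)$, where $|u|\le2$ and $a(x)$ is a site whose cell is crossed by the line $x$ strictly before $H_0$. Let $\Sigma$ be the supremum of $|\av{F\chi}|$ over this class. It is finite, since $\chi\in L^2(\nu)$.

According as the previous cell is empty or occupied, $U^{-1}F$ equals one of two functions $F_1,F_2$. Each has the form $(\omega_{a(x)}-f)u(x)$ with $|u|\le2$ and $a(x)\ne z(x)$. Moreover $F_1$ is again in the class, because the line is not deflected. Thus
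\begin{equation}
P^*F=(1-\rho)F_1+K\bigl[\omega_{z(x)}(F_2-F_1)\bigr].
\end{equation}
Both terms have zero average over $\omega$, and the second has norm at most $4f$. From $\av{F\chi}=\av{(P^*F)(j+\chi)}$ we get $\Sigma\le(1-\rho)\Sigma+4f\|\chi'\|$. Hence $\Sigma=O(f^{1/2})$, as required.

In the limit, Eq.~(\ref{test}) becomes $\av{j\varphi}=-\av{\Delta\Gamma}$. At fixed $\theta$,
\begin{equation}
\int j\,db=d\cos\theta,\qquad
\int\Delta\,db=\cos\theta\int_{-1}^1(2b^2-2)\,db=-\frac83\cos\theta .
\label{ints}
\end{equation}
The first integral is the net flux through one period of the sawtooth. The second uses $\cos\alpha=2b^2-1$ and the oddness of $\sin\alpha$. Therefore $\int\Gamma\cos\theta\,d\theta=3\pi d/8$ for every limit point $\Gamma$, and Eq.~(\ref{defA}) gives
\begin{equation}
fA\to3\av{j\Gamma}=\frac{3\sqrt3\,\pi d}{32}.
\end{equation}
Together with Eqs.~(\ref{kac}) and (\ref{einstein}), this proves Eq.~(\ref{dilute}).

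\section{}

Here we prove Theorem~\ref{frozen}. All functions are real, and constants may depend on $\delta$. Regard $g(x,\omega)$ as a function of $x$ with values in the $L^2$ space of the Bernoulli measure, and let $V_z$ be the shifts of $\omega$. Thus $\bar g$ is the average over $x$ alone. The transition operator is now
\begin{equation}
Pg=(1-p)\,S_Vg+p\,(S_Vg)\circ R,\qquad p=\delta+(1-2\delta)\,\omega_0 ,
\end{equation}
and $\nu$ is still invariant. Let $\cE(g)=\av{g,(1-P)g}=\frac12\E[g(\xi_1)-g(\xi_0)]^2$. Since $\delta\le p\le1-\delta$, Eq.~(\ref{key}) gives $\|g-\bar g\|^2\le C\cE(g)$. Consequently $\cE(\bar g)\le C\cE(g)$ as well.

{\it Correctors.} For any $u,g$,
\begin{equation}
\av{u,(1-P)g}=\av{u-\bar u,(1-P)g}+\av{(1-P^*)\bar u,g-\bar g}+\av{\bar u,(1-P)\bar g}.
\end{equation}
Both $\|(1-P)g\|^2$ and $\|(1-P^*)g\|^2$ are at most $2\cE(g)$. The last term is a symmetric nonnegative form, because the average of $P\bar g$ over $x$ is the mean of $\bar g$ over the six nearest neighbor shifts. We thus have the sector condition
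\begin{equation}
|\av{u,(1-P)g}|\le C\sqrt{\cE(u)\,\cE(g)} .
\end{equation}
Since $\bar\jmath=0$, the quantities $|\av{jg}|$ and $|\av{g\,Pj}|$ are at most $C\sqrt{\cE(g)}$.

By the Lax--Milgram lemma, $(1-P)\chi=Pj$ has a solution in the completion of $L^2(\nu)$, modulo the kernel of $\cE$, under the norm $\sqrt\cE$. Approximating this solution, we find $\chi_\varepsilon\in L^2(\nu)$ that converge to it as $\varepsilon\to0$ and satisfy
\begin{equation}
|\av{e_\varepsilon g}|\le\varepsilon\sqrt{\cE(g)}\quad\mbox{for all }g,\qquad e_\varepsilon:=P(j+\chi_\varepsilon)-\chi_\varepsilon .
\label{resid}
\end{equation}
In particular $\|e_\varepsilon\|\le\sqrt2\,\varepsilon$, and $A_\varepsilon=1+3\av{j\chi_\varepsilon}$ has a limit $A$. Moreover,
\begin{equation}
\E\bigl[(j+\chi_\varepsilon)(\xi_1)-\chi_\varepsilon(\xi_0)\bigr]^2=\tfrac23A_\varepsilon-2\av{e_\varepsilon\chi_\varepsilon}\to\tfrac23A .
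\label{var}
\end{equation}
The left side is at least $\delta\|S_V(j+\chi_\varepsilon)-\chi_\varepsilon\|^2$. The scalar product of the function inside this norm with $\cos\theta$ is $\av{j\cos\theta}$, which is positive by Eq.~(\ref{ints}). Hence $A>0$.

{\it Diffusion constant.} Fix $r$ and solve $(1+r^{-1}-P)g=e_\varepsilon$. Equation~(\ref{resid}) gives $\cE(g)\le\varepsilon^2$ and $\|g\|^2\le r\varepsilon^2$. In the identity
\begin{equation}
\sum_{i<r}e_\varepsilon(\xi_i)=\sum_{i<r}\bigl[g(\xi_{i+1})-Pg(\xi_i)\bigr]+g(\xi_0)-g(\xi_r)+\frac1r\sum_{i<r}g(\xi_i),
\end{equation}
the first sum on the right is a martingale, and each term has norm $O(\varepsilon\sqrt r)$. Now $X_r+\chi_\varepsilon(\xi_r)-\sum_{i<r}e_\varepsilon(\xi_i)$ is a martingale whose increments, by Eq.~(\ref{var}), have variance $2A/3+o(1)$ as $\varepsilon\to0$. Letting $r\to\infty$ and then $\varepsilon\to0$ gives $\E X_r^2/r\to2A/3$, that is, $A=2BD/\ell^2$.

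{\it Transmission.} By the ergodic theorem for vertical shifts, the average along the border almost surely equals the average over $\omega$. We may therefore work with the latter. Equation~(\ref{dom}) holds as before. Stopping the last martingale at $r_*$ gives, in place of Eq.~(\ref{leading}),
\begin{equation}
|A_\varepsilon-(L+1)T|\le2\sqrt3\,\|\chi_\varepsilon\|\sqrt T+3\varepsilon\sqrt{\cE(W)},\qquad W=\sum_{n=1}^Lm_n .
\label{last}
\end{equation}

To bound $\cE(W)$, let $\phi_n$ equal $1$ for $n\le0$, $m_n$ for $1\le n\le L$, and $0$ for $n>L$. For a stationary pair $(\xi_0,\xi_1)$, put $J=j(\xi_1)$ and $\Theta_n=\phi_n(\xi_1)-\phi_{n-J}(\xi_0)$. The balance equation for the occupation density says that $\E[\Theta_n|\xi_1]=0$ for $1\le n\le L$. Hence
\begin{equation}
\E\,\Theta_n^2=\E\,\phi_{n-J}(\xi_0)^2-\av{\phi_n^2}\qquad(1\le n\le L).
\end{equation}
This also holds for $n=L+1$, since $\phi_{L+1}=0$. For $n=0$ there is an additional term $2\E[1-\phi_{-J}(\xi_0)]=2T/3$. Summing over $n$ and using $\E J=0$, we find
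\begin{equation}
\sum_{n=0}^{L+1}\E\,\Theta_n^2=\frac{2T}3,\qquad\sum_{n=0}^{L+1}\Theta_n=W(\xi_1)-W(\xi_0)-J .
\end{equation}
The Cauchy--Schwarz inequality now gives $\sqrt{2\cE(W)}\le1+\sqrt{(L+2)T}$. Inserted in Eq.~(\ref{last}), this first shows that $LT$ is bounded. Letting $L\to\infty$ and then $\varepsilon\to0$, we obtain $LT\to A$.

\end{document}
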